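\documentclass[prd,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Reconstructing Split Branes: Asymptotics and Uniqueness from Quasinormal Overtones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor quasinormal modes (QNMs) of a split thick brane depend on its internal structure.
Jia and Liu recently observed that parameters read from a few overtones drift toward scales set by the complex poles of the potential, and that a double P\"oschl--Teller fit misses the fundamental damping rate by $35\%$.
We prove the high-overtone law that they proposed, for both the braneworld potential and the full double P\"oschl--Teller potential, and obtain its first correction in closed form.
Their ray estimates consequently converge to the pole scales, with explicit rates.
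The exact overtones contain much more information.
With any finite number of modes removed, they still determine the whole warp factor within a class of symmetric backgrounds whose core is arbitrary.
An explicit interpolation formula, which uses no reference potential, recovers the omitted modes from $N$ overtones with an error that falls as a power of $N$.
We also derive the low modes near the thin-wall limit.
Within the two-parameter braneworld family, one published $s=19$ overtone then gives the fundamental damping rate to $0.2\%$ and four other modes with a relative root-mean-square (RMS) error of $0.33\%$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thick brane is a smooth domain wall that localizes four-dimensional gravity in a warped bulk \cite{RS,DeWolfe,Gremm}.
Its massive gravitons leak into the extra dimension and ring down through quasinormal modes (QNMs) \cite{Seahra,Tan22}.
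When the wall splits in two \cite{Melfo}, the tensor potential develops two barriers and the overtones change markedly \cite{Tan}.
It is natural to ask how much of the geometry can be recovered from them.

The closest work on this question is that of Jia and Liu \cite{JL}.
Following earlier studies of double barriers \cite{Bueno,VK}, they compared braneworld spectra with those of a double P\"oschl--Teller (DPT) potential.
From a model of independent barriers they proposed that the high overtones lie on a ray fixed by the nearest complex poles of the potential, and they supported this numerically.
They left its validity open for both the braneworld potential and the full DPT potential.
Their equal-weight fit predicts four excluded modes to $0.40\%$, but its fundamental damping rate is off by $35.3\%$.

Two other lines of work are relevant.
Complex singularities govern above-barrier reflection \cite{Berry} and highly damped black-hole QNMs \cite{MN}, for which subleading terms are also known \cite{Maassen,MS}.
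For compactly supported potentials, the inverse resonance problem is well understood \cite{Zworski,Korotyaev}.
There are stability results for finite data \cite{MSW}, uniqueness results for incomplete spectra when part of the potential is known \cite{XY}, and extensions to perturbations of certain fixed potentials \cite{BKW}.
These arguments rest on factorizing an entire function over its zeros.
The inverse-square tail of a brane in anti-de Sitter (AdS) space produces a branch cut in the frequency plane, so that factorization is unavailable.

In this work, we prove the ray law of Ref.~\cite{JL}, compute its $\ln n/n$ and $1/n$ corrections, and show that the braneworld spectrum has no other high-frequency branch in the fourth quadrant.
We then remove the reference potential from the inverse problem.
The ratio of the reflection and transmission amplitudes is holomorphic in a half-plane, and it equals $\pm1$ at every QNM and at its complex conjugate.
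For a split brane these points are dense enough to determine the ratio, and with it the warp factor.
A separate thin-wall expansion gives the damping of the low modes.

Section~\ref{s2} fixes the setting, and Sec.~\ref{s3} derives the low- and high-overtone spectra.
Section~\ref{s4} treats the inverse problem, Sec.~\ref{s5} compares the formulas with published frequencies, and Sec.~\ref{s6} concludes.
The Appendix proves the high-frequency error estimate.

\section{Effective Potentials and Outgoing Solutions}\label{s2}

For the metric $ds^2=e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, the nonzero tensor QNMs are those of the dual equation \cite{Tan,JL}
\begin{equation}\label{ode}
\psi''+(m^2-V)\psi=0,\qquad V=\mathcal W^2-\mathcal W',\qquad \mathcal W=\tfrac32A'.
\end{equation}
The operator $-\partial_z^2+V=(-\partial_z+\mathcal W)(\partial_z+\mathcal W)$ is nonnegative.
In units where the inverse length $k$ equals one, the family studied in Refs.~\cite{Tan,JL} is
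\begin{equation}\label{family}
A_s=-\frac{\ln(1+z^{2s})}{2s},\qquad
V_s=\frac{3z^{2s-2}(z^{2s}+4s-2)}{4(1+z^{2s})^2},\qquad s=1,3,5,\dots
\end{equation}
The brane is split for $s\ge3$. The DPT potential is
\begin{equation}
V_{\rm DPT}=V_b\operatorname{sech}^2[\alpha(z-L/2)]+V_b\operatorname{sech}^2[\alpha(z+L/2)],
\end{equation}
with $V_b,\alpha,L>0$ and $\ell=\alpha L$.

Let $\mathcal V(X,K)$ be the class of real, even, continuous potentials that extend holomorphically to $\re z>X$ and obey
\begin{equation}\label{class}
|V(z)|\le K(1+\re z)^{-2}\qquad\text{on }[0,X]\cup\{\re z>X\}.
\end{equation}
No shape or analyticity is assumed in the core $|z|\le X$.
For suitable $K$, this class contains $V_s$ if $X>\cos(\pi/2s)$, and it contains $V_{\rm DPT}$ if $X>L/2$.

Write $m=|m|e^{-i\theta}$. The right-outgoing solution is $f=e^{imz}h$, where
\begin{equation}\label{volterra}
h(z)=1+\int_0^{\infty e^{i\theta}}\frac{e^{2im\tau}-1}{2im}\,(Vh)(z+\tau)\,d\tau,\qquad
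h'(z)=-\int_0^{\infty e^{i\theta}}e^{2im\tau}(Vh)(z+\tau)\,d\tau .
\end{equation}
Iteration converges on any ray where $\im(m\tau)\ge0$ and $J=\int|V||d\tau|$ is finite, and it gives
\begin{equation}\label{hbound}
|h|\le e^{J/|m|},\qquad |h'|\le Je^{J/|m|}.
\end{equation}
By Cauchy's theorem, each iterate is unchanged when the ray is rotated through a region where $V$ is holomorphic and decays.
Thus $f$ is the analytic continuation of the usual Jost solution from $\im m>0$.
For $V\in\mathcal V(X,K)$ and $z\ge X$ we have $J\le K/\cos\theta$, so $f$ is holomorphic in $\re m>0$ and $J/|m|\le K/\re m$.

A QNM has parity $\mathcal P=+1$ if $f'(0)=0$ and $\mathcal P=-1$ if $f(0)=0$.
Modes come in pairs $m,-m^*$, and we keep the one with $\re m>0$.

To carry solutions along complex paths we use the vector $Y[\psi]=(\psi,\psi'/m)$.
Its equation of motion contains $m$ times a real antisymmetric matrix of unit norm, plus a matrix of norm $|V/m|$.
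Gronwall's inequality therefore bounds the propagator $T$ along any path by
\begin{equation}\label{gronwall}
\|T\|\le\exp\left(\int|\im(m\,dz)|+\frac1{|m|}\int|V||dz|\right).
\end{equation}

\section{Analytic Spectral Structure of the Full Potentials}\label{s3}

\subsection{Low Overtones near the Thin-Wall Limit}

As $s\to\infty$, the warp function tends to $A_\infty=-\ln\max(1,|z|)$, which describes a flat slab between two AdS regions.
The potential becomes singular in this limit.
We therefore use $v=e^{3A/2}\psi$ and $u=e^{-3A}v'/m$, whose equations contain no derivatives of $A$:
\begin{equation}
v'=me^{3A}u,\qquad u'=-me^{-3A}v .
\end{equation}
For $A_\infty$, the solution of parity $(-1)^n$ is $v=\cos(mz-n\pi/2)$, $u=-\sin(mz-n\pi/2)$ in $0\le z\le1$.
The outgoing solution is $v_+=H_1(mz)/z$, $u_+=-z^2H_2(mz)$ in $z\ge1$, where $H_j=H_j^{(1)}$ are Hankel functions.
Matching at $z=1$ gives the thin-wall frequencies $\mu_n$:
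\begin{equation}\label{thin}
\tan\left(\mu_n-\frac{n\pi}2\right)=\frac{H_2(\mu_n)}{H_1(\mu_n)} .
\end{equation}
This is the two-wall analogue of the single-brane condition of Ref.~\cite{Seahra}.

Fix a root with $\re\mu_n>0>\im\mu_n$, and let $m$ range over a small disk around it.
For $z>0$, the difference $\delta A=A_s-A_\infty=-\ln(1+e^{-2s|\ln z|})/2s$ has one sign and satisfies
\begin{equation}\label{moments}
\int_0^2\delta A\,dz=-\frac{\pi^2}{24s^2}+\Oc(s^{-4}),\qquad
\int_0^2\left(|z-1||\delta A|+\delta A^2\right)dz=\Oc(s^{-3}).
\end{equation}
Now let $(u,v)$ be the solution for $A_s$ with the same data at $z=0$ as above.
Keep $(u_+,v_+)$ as the outgoing solution for $A_\infty$, and set $D=uv_+-vu_+$. Then
\begin{equation}
D'=m\left(e^{-3A_\infty}-e^{-3A_s}\right)vv_++m\left(e^{3A_\infty}-e^{3A_s}\right)uu_+ .
\end{equation}
By Gronwall's inequality, $(u,v)$ differs by $\Oc(s^{-2})$ on $[0,2]$ from its thin-wall limit, which is Lipschitz continuous.
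Integrating with Eq.~\eqref{moments}, and writing $t=\tan(m-n\pi/2)$ and $q=H_2(m)/H_1(m)$, we find
\begin{equation}\label{D2}
\frac{D(2)}{H_1(m)\cos(m-n\pi/2)}=q-t-\frac{\pi^2m}{8s^2}(1-tq)+\Oc(s^{-3}).
\end{equation}
The denominator does not vanish at $\mu_n$, because $\mu_n$ is not real and $H_1,H_2$ have no common zero.

For $\re z\ge2$ we have $V_s-3/(4z^2)=\Oc(s|z|^{-2s-2})$.
By Eq.~\eqref{volterra}, the exact outgoing data at $z=2$ differ from $(u_+,v_+)$ by exponentially small terms.
The exact Wronskian, whose zeros are the QNMs, therefore also has the expansion \eqref{D2}.
The Hankel recurrences give $q'=1+q^2-3q/m$, so $(q-t)'=-3t/\mu_n\ne0$ at the root.
Rouch\'e's theorem yields exactly one nearby QNM for large $s$.
Since $(1-t^2)/2t=\cot2m$, it is
\begin{equation}\label{low}
m_n=\mu_n-\frac{\pi^2\mu_n^2}{12s^2}\cot(2\mu_n)+\Oc(s^{-3}).
\end{equation}
The remainder is not uniform in $n$.

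\subsection{High Overtones and the Nearest Complex Pole}

\subsubsection{General quantization condition}

Let $\zeta=|\zeta|e^{i\phi}$, with $0<\phi\le\theta_0\le\pi/2$.
Let $\Omega$ be the closed region of the first quadrant bounded by the positive real axis, the segment $[0,\zeta]$, and the ray from $\zeta$ in the direction $e^{i\theta_0}$.
We assume that $V$ is real and even on the real axis, that $V$ and $V'$ are $\Oc(|z|^{-2})$ at infinity in $\Omega$, and that
\begin{equation}\label{pole}
V(z)=-\frac{g}{(z-\zeta)^2}+\frac{c}{z-\zeta}+U(z),\qquad g=\lambda(1-\lambda)>0,
\end{equation}
with $U$ holomorphic in a neighborhood of $\Omega$.
Either $0<\lambda<1$ or $\re\lambda=1/2$, so $\sin\pi\lambda>0$.
With $\digamma=\Gamma'/\Gamma$, define
\begin{gather}
\Lc=2\zeta,\qquad \chi=\ln(4\sin^2\pi\lambda),\qquad \nu_n=\pi\left(n+\tfrac12\right)+\tfrac i2\chi,\qquad C=c\Lc,\notag\\
I=\frac g\zeta+\int_0^\zeta U\,dz
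=\lim_{z\to\zeta}\left[\int_0^zV\,dz'-\frac g{z-\zeta}-c\ln\left(1-\frac z\zeta\right)\right],\notag\\
B=\Lc I+\frac C2\left[\digamma(\lambda)+\digamma(1-\lambda)\right].\label{defs}
\end{gather}

The Appendix proves the following estimate. Uniformly as $|m|\to\infty$ in the sector $-\theta_0\le\arg m\le0$,
\begin{equation}\label{center}
f(0)+\frac{f'(0)}{im}=\mathcal N(1+\epsilon_1),\qquad
f(0)-\frac{f'(0)}{im}=\mathcal N(e^{iS}+\epsilon_2),\qquad
\epsilon_j=\Oc(m^{-2})\left(1+|e^{iS}|\right),
\end{equation}
where $\mathcal N\neq0$ and, with the principal logarithm,
\begin{equation}
S(m)=m\Lc-\frac\pi2-\frac{i\chi}2+\frac{C\ln(-im\Lc)-B}{m\Lc}.
\end{equation}
Let $\mathcal R(m)$ be the second expression in Eq.~\eqref{center} divided by the first.
A QNM of parity $\mathcal P$ is a root of $\mathcal R=\mathcal P$.
Every large QNM in the sector must therefore satisfy
\begin{equation}\label{quant}
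S(m)=\pi n+\Oc(m^{-2}),\qquad \mathcal P=(-1)^n,
\end{equation}
for a large positive integer $n$.

Conversely, consider the disks $|m\Lc-\nu_n|\le r$ with $r$ small and fixed.
For large $n$ they lie inside the sector if $\phi<\theta_0$, and also if $\phi=\theta_0$ and $\chi>0$.
On each disk $\mathcal R$ is holomorphic and equals $(-1)^ne^{i(m\Lc-\nu_n)}+o(1)$.
By Rouch\'e's theorem the disk contains exactly one QNM.
Solving Eq.~\eqref{quant}, we conclude that in either case \emph{the QNMs of large modulus in the sector are simple and form the single sequence}
\begin{equation}\label{high}
m_n\Lc=\nu_n+\frac{B-C\ln(-i\nu_n)}{\nu_n}+\Oc(n^{-2}),\qquad \mathcal P_n=(-1)^n .
\end{equation}
The first term is the ray proposed in Ref.~\cite{JL}.
The label $n$ is defined by Eq.~\eqref{high}.
It matches the published numbering used in Sec.~\ref{s5}, although we do not prove that it counts the lower modes.

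\subsubsection{The braneworld family}

For $V_s$ we take $\zeta=e^{i\pi/2s}$ and $\theta_0=\pi/2$.
All other roots of $z^{2s}=-1$ lie outside $\Omega$.
With $a=3/(4s)$, the superpotential near $\zeta$ is
\[
\mathcal W=-\frac a{z-\zeta}-\frac{a(2s-1)}{2\zeta}+\Oc(z-\zeta),
\]
so $\lambda=a$ and $c=a^2(2s-1)/\zeta$.
One integration by parts along $[0,\zeta]$ gives
\begin{equation}
\int_0^zV_s\,dz'=(a-1)\mathcal W(z)-c\int_0^{(z/\zeta)^{2s}}\frac{y^{-1/2s}}{1-y}\,dy .
\end{equation}
The integral representation of $\digamma$ then yields
\[
I=\frac{g(2s-1)}{2\zeta}+c\left[\ln2s+\digamma\left(1-\frac1{2s}\right)+\gamma_E\right],
\]
where $\gamma_E$ is Euler's constant.
Using $\digamma(a)=\digamma(1+a)-1/a$ in Eq.~\eqref{defs} and restoring $k$, we obtain
\begin{align}
\frac{m_n}k&=\frac{e^{-i\pi/2s}}2\left\{\nu_n-\frac{9(2s-1)}{8s^2\nu_n}\left[\ln\frac{-i\nu_n}{2s}+d_s\right]\right\}+\Oc(n^{-2}),\label{brane}\\
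\nu_n&=\pi\left(n+\tfrac12\right)+i\ln\left(2\sin\frac{3\pi}{4s}\right),\notag\\
d_s&=\frac12-\gamma_E-\digamma\left(1-\frac1{2s}\right)-\frac{\digamma(1+a)+\digamma(1-a)}2 .\notag
\end{align}
The sector is the whole fourth quadrant.
Neither the algebraic tail nor the other poles produce a second high-frequency branch there.

For the unsplit brane, $s=1$, we have $\phi=\theta_0$ and $\chi=\ln2>0$.
Equation~\eqref{brane} still holds and gives $\re m_n\to(k/4)\ln2$.
Thus $\re m_n$ is unbounded in this family exactly when the brane is split.

\subsubsection{The full double P\"oschl--Teller potential}

Here $\zeta=L/2+i\pi/2\alpha$, and any $\theta_0\in(\phi,\pi/2)$ is allowed.
We have $g=V_b/\alpha^2$ and $c=0$.
The primitive of $V_{\rm DPT}$ is a sum of two hyperbolic tangents, from which $I=(V_b/\alpha)\coth\ell$. Hence
\begin{equation}\label{dpt}
m_n=\frac{\nu_n}{L+i\pi/\alpha}+\frac{V_b\coth\ell}{\alpha\,\nu_n}+\Oc(n^{-2})
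\end{equation}
for every height and every positive separation.
The independent-barrier model of Ref.~\cite{JL} gives the same expression with $\coth\ell$ replaced by $1$.
This factor is the entire effect of overlap at order $1/n$.
At fixed $V_b$, $\alpha$, and $\theta_0$, the estimates \eqref{center} and \eqref{quant} are also uniform in $\ell\ge\ell_0>0$, as shown in the Appendix.

\section{Finite-Spectrum Constraints without a Reference Family}\label{s4}

\subsection{The Limit of the Ray Estimates}

The ray estimates of Ref.~\cite{JL} are built from the least-squares slope $\Delta m$ of a window of consecutive overtones:
\[
\Lc_{\rm sp}=L_{\rm sp}+\frac{i\pi}{\alpha_{\rm sp}}=\frac\pi{\Delta m},\qquad
\chi_{\rm sp}=2\langle\im(m_n\Lc_{\rm sp})\rangle,\qquad
V_b^{\rm sp}=\alpha_{\rm sp}^2\,g(\chi_{\rm sp}).
\]
The brackets denote the window average, and $g(\chi)$ is the smooth inverse of the map $g\mapsto\chi$.
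The pole benchmarks are $L_{\rm pole}=\re\Lc$, $\alpha_{\rm pole}=\pi/\im\Lc$, and $V_{\rm pole}=g\alpha_{\rm pole}^2$.

For a window of fixed size near $n=N$, Eq.~\eqref{high} gives
\[
\frac{\Delta m\,\Lc}{\pi}=1+\frac{C\ln N}{\pi^2N^2}+\Oc(N^{-2}),\qquad
m_n\Lc_{\rm sp}=\nu_n-\frac{2C\ln N}{\pi N}+\Oc(N^{-1}).
\]
For the split branes $C=9(2s-1)/8s^2$ is real, so
\begin{equation}\label{rates}
\frac{L_{\rm sp}}{L_{\rm pole}}=1-\frac{C\ln N}{\pi^2N^2}+\Oc(N^{-2}),\qquad
\frac{\alpha_{\rm sp}}{\alpha_{\rm pole}}=1+\frac{C\ln N}{\pi^2N^2}+\Oc(N^{-2}),\qquad
\frac{V_b^{\rm sp}}{V_{\rm pole}}=1+\Oc(N^{-1}).
\end{equation}
The drift observed for $s=19,21$ in Ref.~\cite{JL} is therefore convergence, and it occurs for every $s\ge3$.
As estimates of the real-axis peaks, these quantities keep a permanent bias.
For $s=19$, for example, $V_{\rm pole}=13.72$ while the peak height is $14.08$.
We next show that this bias belongs to the estimator and that the overtones themselves do fix the real-axis geometry.

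\subsection{Interpolation of the Scattering Amplitudes}

Let $V\in\mathcal V(X,K)$, and let $f^\sharp(z,m)=f(z,m^*)^*$ be the incoming solution for real $z$.
It is also holomorphic in $\re m>0$. Define
\begin{equation}
b(m)=\frac i{2m}\left(f\,\partial_zf^{\sharp}+f^\sharp\,\partial_zf\right)\Big|_{z=0}.
\end{equation}
For real $m$, this is the reflection amplitude divided by the transmission amplitude.
The same function is central to the compactly supported theory \cite{Zworski,Korotyaev}.
It obeys $b(m^*)=-b(m)^*$, and the Wronskian $f\partial_zf^\sharp-f^\sharp\partial_zf=-2im$ gives
\begin{equation}\label{factor}
b-1=\frac imf'(0)f^\sharp(0),\qquad b+1=\frac imf(0)\,\partial_zf^{\sharp}(0).
\end{equation}
Each QNM thus supplies two exact values,
\begin{equation}\label{values}
b(m_n)=\mathcal P_n,\qquad b(m_n^*)=-\mathcal P_n .
\end{equation}
In the open fourth quadrant, $f^\sharp(0)$ and $\partial_zf^\sharp(0)$ cannot vanish, since a self-adjoint operator has no nonreal eigenvalue.
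The roots of $b=\pm1$ there are therefore exactly the QNMs, with their multiplicities.

We also need the growth of $b$.
At $z=X$, Eq.~\eqref{hbound} shows that $\|Y[f]\|\,\|Y[f^\sharp]\|$ is bounded in each half-plane $\re m\ge\delta>0$.
By Eq.~\eqref{gronwall}, transport to $z=0$ multiplies each factor by $\Oc(e^{X|\im m|})$. Hence
\begin{equation}\label{growth}
b(m)=\Oc\left(e^{2X|\im m|}\right),\qquad \re m\ge\delta .
\end{equation}

Suppose now that $V$ has distinct QNMs $m_n$, $n\ge n_0$, in the open fourth quadrant, with
\begin{equation}\label{dense}
m_n=\frac{\pi n}\Lc+\Oc(1),\qquad L_{\rm pole}=\re\Lc>X .
\end{equation}
By Eq.~\eqref{high}, this holds for every split brane $V_s$ and every DPT potential, with any $X$ between $L_{\rm pole}/2$ and $L_{\rm pole}$.
The starting index $n_0$ can be arbitrarily large.

Choose $\sigma$ with $4X/\pi<\sigma<4L_{\rm pole}/\pi$.
Put $R=N\ln N$ and $Z_N=\{m_n,m_n^*:n_0\le n\le N\}$, and define
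\begin{equation}\label{interp}
\Phi_N(m)=\left(\frac{e^2R}m\right)^{\sigma m}\prod_{p\in Z_N}\frac{m-p}{m+p^*},\qquad
b_N(m)=\sum_{p\in Z_N}\frac{b(p)\,\Phi_N(m)}{\Phi_N'(p)\,(m-p)} .
\end{equation}
By Eq.~\eqref{values}, $b_N$ depends only on $\sigma$ and on finitely many frequencies and parities.
We claim that \emph{for every $\beta<4L_{\rm pole}/\pi-\sigma$,}
\begin{equation}\label{conv}
b(m)-b_N(m)=\Oc\left(N^{-\beta\re m}\right)
\end{equation}
\emph{uniformly on compact subsets of $\re m>0$.}

To prove this, take $\delta>0$ smaller than half the real part of every node and of every point in the compact set.
Let $\mathcal C$ be the boundary of $\{\re\xi>\delta,\ |\xi|<R\}$.
For large $N$ it encloses $m$ and $Z_N$, and the residue theorem gives
\begin{equation}\label{hermite}
b(m)-b_N(m)=\frac{\Phi_N(m)}{2\pi i}\oint_{\mathcal C}\frac{b(\xi)\,d\xi}{\Phi_N(\xi)(\xi-m)} .
\end{equation}
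For $\xi=|\xi|e^{i\vartheta}$ on $\mathcal C$,
\[
\left|\left(\frac\xi{e^2R}\right)^{\sigma\xi}\right|\le e^{-\sigma|\xi|(2\cos\vartheta+\vartheta\sin\vartheta)}\le e^{-\pi\sigma|\xi|/2},
\]
because $2\cos\vartheta+\vartheta\sin\vartheta$ decreases from $2$ to $\pi/2$ on $[0,\pi/2]$.
By Eq.~\eqref{growth}, the product of this factor with $b(\xi)$ is $\Oc(e^{-\varepsilon|\xi|})$, where $\varepsilon=\pi\sigma/2-2X>0$.

It remains to bound $\prod_p|\xi+p^*|/|\xi-p|$ on $\mathcal C$.
On the arc each factor is $1+\Oc(1/\ln N)$, so the product is $e^{\Oc(N/\ln N)}$ and is overwhelmed by $e^{-\varepsilon R}$.
On the line $\re\xi=\delta$,
\[
\frac{|\xi+p^*|^2}{|\xi-p|^2}=1+\frac{4\delta\re p}{|\xi-p|^2}\le1+\frac{16\delta}{\re p}.
\]
Since $\sum_p1/\re p=\Oc(\ln N)$, the integral in Eq.~\eqref{hermite} is $\Oc(N^{c_0\delta})$, with $c_0$ independent of $\delta$.

For the prefactor, Eq.~\eqref{dense} gives, at $p=m_n$ and at $p=m_n^*$,
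\[
\ln\left|\frac{m-p}{m+p^*}\right|\le-\frac{2\re m\,\re p}{|m+p^*|^2}=-\frac{2L_{\rm pole}\re m}{\pi n}+\Oc(n^{-2}).
\]
Summing over both sets of nodes, we get $\Phi_N(m)=\Oc\big(R^{\sigma\re m}N^{-4L_{\rm pole}\re m/\pi}\big)$.
Taking $\delta$ small enough proves Eq.~\eqref{conv}.

Let $m_\star$ be a simple QNM that is missing from the data, such as the fundamental mode.
By Eq.~\eqref{conv} and Rouch\'e's theorem, the equation $b_N=\mathcal P_\star$ has exactly one root near $m_\star$ for large $N$.
That root differs from $m_\star$ by $\Oc(N^{-\beta\re m_\star})$ for every $\beta$ as above.
For $V_s$, suitable choices of $X$ and $\sigma$ allow any $\beta<(4/\pi)\cos(\pi/2s)$.

Equation~\eqref{conv} is a constructive result of the same type as Carlson's theorem \cite{Boas}.
Its threshold $X<L_{\rm pole}$ cannot be raised using the growth bound alone.
Indeed, for $V_s$ the nonzero function $b^2-1$ vanishes at every node and satisfies Eq.~\eqref{growth} for every $X>L_{\rm pole}$.

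\subsection{Uniqueness of the Warp Factor and Real-Axis Geometry}

Let $V$ satisfy Eq.~\eqref{dense}, and let $V,\widetilde V\in\mathcal V(X,K)$ both define nonnegative operators.
\emph{If the $m_n$ with $n\ge n_0$ are also QNMs of $\widetilde V$, with the same parities, then $\widetilde V=V$.}
Nothing is assumed about the poles of $\widetilde V$ or about its other QNMs.

Both potentials have the same $b_N$, so Eq.~\eqref{conv} gives $\widetilde b=b$.
We pass from $b$ to $V$ through the phase of the Weyl function $M(E)=f'(0)/f(0)$, $E=m^2$, an idea used by Gesztesy and Simon \cite{GS}.
This function maps the upper half-plane to itself, so $\arg M$ is a bounded harmonic function there.
For $E>0$, Eq.~\eqref{factor} gives
\begin{equation}
M=\frac{im(1-b)}{|f(0)|^2},
\end{equation}
so $b$ fixes $\arg M$.
For $E<0$, $M$ is real and has no zeros or poles, since there are no negative eigenvalues.
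As $M\sim-\sqrt{-E}$ for $E\to-\infty$, we have $\arg M=\pi$ on the whole negative axis.

The bounded harmonic functions $\arg M$ and $\arg\widetilde M$ thus have the same boundary values for $E\neq0$, and so they coincide.
Hence $M/\widetilde M$ is constant, and the limit $E\to-\infty$ shows that the constant is one.
The Borg--Marchenko theorem states that the Weyl function determines a real half-line potential \cite{GS2}, so $\widetilde V=V$.
For a braneworld with $A(0)=0$, the warp function follows because $e^{-3A/2}$ is the solution of $\psi''=V\psi$ with $\psi(0)=1$ and $\psi'(0)=0$.

There is a corresponding statement for finite data.
Let $V^{(N)}\in\mathcal V(X,K)$ be any potentials with nonnegative operators that reproduce $m_{n_0},\dots,m_N$ and their parities.
Assume that their first three derivatives are bounded on $\mathbb R$ uniformly in $N$.
\emph{Then $V^{(N)}\to V$ in $C^2(\mathbb R)$.}
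By the Arzel\`a--Ascoli and Montel theorems and the decay bound \eqref{class}, every subsequence has a further subsequence that converges in $C^2(\mathbb R)$ and locally uniformly in $\re z>X$.
The limit lies in $\mathcal V(X,K)$ and has a nonnegative operator.
Dominated convergence in Eq.~\eqref{volterra} shows that it has all the $m_n$ as QNMs, with the same parities, so it equals $V$.

In particular, the heights, curvatures, and positions of nondegenerate peaks converge to their true real-axis values.
This differs from the ray estimates in Eq.~\eqref{rates}, which converge to the pole values.

\section{Spectral Predictions and Errors in the Braneworld Family}\label{s5}

The predictions below are hand evaluations of the formulas above.
All reference values are quoted from Refs.~\cite{Tan,JL}, and no derivation depends on them.

\subsection{Deviations from the Leading Ray}

Table~\ref{t1} compares our first corrections with two deviations from the leading ray measured in Ref.~\cite{JL}.
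The first is the offset $\delta\chi=2\langle\im(m_n\Lc)\rangle-\chi$ for $s=19$, where $C=0.11530$ and $d_s=1.1232$.
Equation~\eqref{brane} accounts for a growing share of it, reaching $91\%$ in the highest window.
The second is the spacing error $|(m_9-m_7)/2-\pi/\Lc|$ of the DPT potential with $V_b=\alpha=1$.
Equation~\eqref{dpt} predicts $\pi\coth\ell/|\nu_7\nu_9|$, which explains why this error grows as the barriers overlap.

\begin{table}[htb]
\caption{Deviations from the leading ray. The predictions contain no fitted parameter.}\label{t1}
\begin{ruledtabular}
\begin{tabular}{llcc}
Quantity & Case & Prediction & Ref.~\cite{JL}\\
Offset, $s=19$ & $n=10$--$14$ & 0.0093 & 0.0147\\
 & $n=15$--$19$ & 0.0066 & 0.0076\\
 & $n=20$--$24$ & 0.0051 & 0.0056\\
DPT spacing error & $\ell=0.5$ & 0.00956 & 0.00829\\
 & $\ell=1.5$ & 0.00488 & 0.00475\\
 & $\ell=4$ & 0.00442 & 0.00437
\end{tabular}
\end{ruledtabular}
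\end{table}

For $s=1$ and $n=7$, Eq.~\eqref{brane} gives $0.213-11.630i$.
The Bernstein spectral value in Ref.~\cite{Tan} is $0.219-11.633i$, and the leading ray alone gives $0.173-11.781i$.

\subsection{Damping Rate and Excluded Modes}

Equation~\eqref{thin} has the roots $\mu_0=1.03131-0.15429i$, $\mu_3=5.453-0.989i$, and $\mu_4=7.025-1.117i$.
For the fundamental mode, Eq.~\eqref{low} becomes
\begin{equation}
\frac{m_0}k=1.03131-0.15429i+\frac{0.3084-0.4455i}{s^2}+\Oc(s^{-3}).
\end{equation}
For $s=7,11,19$ this gives the damping rates $0.16338$, $0.15797$, and $0.15553$.
Direct integration gives $0.16249$, $0.15770$, and $0.15547$ \cite{Tan}.

Finally, we repeat the validation test of Ref.~\cite{JL}, which fits the $s=19$ Bernstein frequencies with $n=0,1,2,5,6,7$ and predicts those with $n=3,4,8,9$.
We use only the highest of these inputs, $m_7=11.67300-1.64354i$.
Solving Eq.~\eqref{brane} for the two parameters, with $s$ treated as continuous, gives $k=0.9989$ and $s=19.85$.
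Table~\ref{t2} lists the resulting predictions.

\begin{table}[htb]
\caption{Modes predicted from the single input $m_7$. The Bernstein values are from Table~III of Ref.~\cite{Tan}, with the mode number lowered by one.}\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & Formula & Prediction & Bernstein value\\
0 & \eqref{low} & $1.0310-0.15525i$ & $1.03203-0.15550i$\\
3 & \eqref{low} & $5.425-1.045i$ & $5.43447-1.03258i$\\
4 & \eqref{low} & $6.985-1.214i$ & $6.96103-1.23800i$\\
8 & \eqref{brane} & $13.237-1.768i$ & $13.27121-1.78436i$\\
9 & \eqref{brane} & $14.801-1.892i$ & $14.79788-1.92809i$
\end{tabular}
\end{ruledtabular}
\end{table}

The fundamental damping error is $0.16\%$, compared with $35.3\%$ for the DPT fit.
The validation RMS error is $0.032k$, or $0.33\%$, compared with $0.042k$, or $0.40\%$.
The prediction thus has both an RMS error below $0.05k$ and a damping error below $10\%$, a pair of targets that none of the weightings in Ref.~\cite{JL} met.

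The gain in the RMS error is smaller than the discrepancy between the two numerical methods of Ref.~\cite{Tan}, so the significant gain is in the damping.
This test also assumes the form \eqref{family} of the background, including its AdS tail, which the DPT fit does not.
The interpolation and uniqueness results of Sec.~\ref{s4} need no such assumption.

\section{Conclusion}\label{s6}

We have established the high-overtone spectrum of the braneworld and full DPT potentials through order $1/n$, with an $\Oc(n^{-2})$ remainder.
The spectral ray measures the position and strength of one complex pole, and the ray estimates converge to the scales of that pole.
The exact overtones of a split brane carry more information.
Any tail of the sequence fixes the omitted modes and the warp factor, among symmetric backgrounds that are analytic and decaying beyond some $X<L_{\rm pole}$.
Equation~\eqref{interp} recovers the omitted modes from finite data with a proven rate.
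Within the analytic family, the thin-wall expansion lowers the error in the fundamental damping rate from $35\%$ to about $0.2\%$.

The inverse results assume reflection symmetry and exact frequencies.
Equation~\eqref{interp} performs an analytic continuation and may strongly amplify input errors, and the overtones are themselves sensitive to perturbations \cite{Pseudo}.
Stable reconstruction from noisy data and the extension to asymmetric branes remain open.

\appendix
\section{Connection Formula and Error Estimates}

We prove Eq.~\eqref{center} by the method of comparison equations \cite{Olver}.
The contour passes around the pole, as in the monodromy method \cite{MN}.
All estimates are uniform for $0\le\theta\le\theta_0$.

\subsection{Contour and Comparison Solution}

Put $x=z-\zeta$ and $V_0=-g/x^2+c/x$.
The path starts at $x_1=e^{i\theta}$ and runs radially inward to $|x|=1/|m|$.
It follows this circle clockwise to $\arg x=\phi-\pi$, and then runs radially outward to $z=0$.
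It stays in $\Omega\setminus\{\zeta\}$, which is simply connected, so it reaches the physical value of $f(0)$.

Let $w(z)=e^{|\im mx|}$.
The quantity $|\im mx|$ vanishes on the first piece, is at most one on the arc, and is nondecreasing on the last piece.
The integrals of $|V|$ and $|V_0|$ along the path are $\Oc(|m|)$.
By Eq.~\eqref{gronwall}, the propagator of either potential from $z'$ to a later point $z$ is
\begin{equation}\label{prop}
T(z,z')=\Oc\big(w(z)/w(z')\big).
\end{equation}

On the outward ray from $x_1$, both $V$ and $V'$ are integrable.
Equations~\eqref{volterra} and \eqref{hbound} give $h=1+\Oc(m^{-1})$, and one integration by parts gives $h'=\Oc(m^{-1})$. Thus
\begin{equation}\label{start}
\frac{f'}{imf}=1+\Oc(m^{-2})\qquad\text{at }x_1 .
\end{equation}

The equation $y''+(m^2-V_0)y=0$ is solved by the Whittaker function
\[
y=W_\kappa(\eta)\equiv W_{\kappa,1/2-\lambda}(\eta),\qquad \eta=-2imx,\qquad \kappa=-\frac{ic}{2m},
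\]
where $\arg\eta=-\pi/2$ at $x_1$.
For $|\arg\eta|\le\pi$ and bounded $\kappa$, it has the differentiable expansion \cite[Sec.~13.19]{DLMF}
\begin{equation}\label{wh}
W_\kappa(\eta)=e^{-\eta/2}\eta^\kappa\left[1-\frac{(\lambda-\kappa)(1-\lambda-\kappa)}\eta+\Oc(\eta^{-2})\right].
\end{equation}
Hence $Y[y]=\Oc(1)$ at $x_1$, and $Y[y]=\Oc(w)$ on the whole path by Eq.~\eqref{prop}.

To include the regular part of the potential, set $Q(z)=\int_\zeta^zU\,dz'$ and
\begin{equation}
\widetilde\psi=\left(1+\frac U{4m^2}\right)y-\frac Q{2m^2}\,y' .
\end{equation}
Direct differentiation gives the residual
\begin{equation}
\rho\equiv\widetilde\psi''+(m^2-V)\widetilde\psi
=\frac1{m^2}\left[\frac{U''-U^2}4-UV_0-\frac{QV_0'}2\right]y+\frac{UQ}{2m^2}\,y' .
\end{equation}
The bracket is $\Oc(x^{-2})$, so $\int|\rho|\,w^{-1}|dz|=\Oc(m^{-1})$ along the path.

Suppose that $y'=\pm imy[1+\Oc(m^{-2})]$ at a point a fixed distance from $\zeta$.
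The correction then multiplies both $y$ and $y'$ by
\begin{equation}\label{phase}
1\mp\frac{iQ}{2m}+\Oc(m^{-2}).
\end{equation}
In particular, $\widetilde\psi$ also satisfies Eq.~\eqref{start}.
Choose $\mathcal N_0\ne0$ so that $\mathcal N_0f=\widetilde\psi$ at $x_1$.
The vectors $Y[\mathcal N_0f]$ and $Y[\widetilde\psi]$ differ there by $\Oc(m^{-2})$, and their difference obeys the first-order system with a source of size $|\rho/m|$.
Variation of constants and Eq.~\eqref{prop} give
\begin{equation}\label{err}
Y[\mathcal N_0f]-Y[\widetilde\psi]=\Oc(m^{-2})\,w(0)\qquad\text{at }z=0 .
\end{equation}

\subsection{Values at the Center}

At $z=0$ we have $\arg\eta=\phi-\theta-3\pi/2$, so we use the continuation formula \cite[Sec.~13.14]{DLMF}
\begin{equation}
W_\kappa(\eta)=e^{-2\pi i\kappa}W_\kappa(\eta e^{2\pi i})
-\frac{2\pi i\,e^{-\pi i\kappa}}{\Gamma(\lambda-\kappa)\Gamma(1-\lambda-\kappa)}\,W_{-\kappa}(\eta e^{\pi i}).
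\end{equation}
Both arguments on the right have phases in $[-\pi,\pi]$, so Eqs.~\eqref{wh} and \eqref{phase} apply to each term.
Write $\Lambda=\eta e^{\pi i}=-im\Lc$ and note that $g/\zeta-Q(0)=I$.
Then $\widetilde\psi\pm\widetilde\psi'/(im)=2a_\pm+\Oc(m^{-2})w(0)$ at $z=0$, where
\begin{equation}
a_+=e^{-\pi i\kappa}e^{-im\zeta}\Lambda^{\kappa}\left(1+\frac{iI}{2m}\right),\qquad
a_-=-\frac{2\pi i\,e^{-\pi i\kappa}e^{im\zeta}\Lambda^{-\kappa}}{\Gamma(\lambda-\kappa)\Gamma(1-\lambda-\kappa)}\left(1-\frac{iI}{2m}\right).
\end{equation}
The reflection formula for the Gamma function gives
\[
\frac\pi{\Gamma(\lambda-\kappa)\Gamma(1-\lambda-\kappa)}
=\sin(\pi\lambda)\,e^{\kappa[\digamma(\lambda)+\digamma(1-\lambda)]+\Oc(\kappa^2)},
\]
and therefore $a_-/a_+=e^{iS}[1+\Oc(m^{-2})]$.
Since $\Lambda^{\pm\kappa}\to1$ and $\sin\pi\lambda\ne0$, we also have $w(0)=\Oc(|a_+|+|a_-|)$.
Together with Eq.~\eqref{err}, this proves Eq.~\eqref{center} with $\mathcal N=2a_+/\mathcal N_0$.

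For the DPT potential with $\ell\ge\ell_0$, fix $\theta_0$ between $\arctan(\pi/\ell_0)$ and $\pi/2$.
The path and the outward ray then stay a fixed distance from all other poles.
On them $U$, $U'$, and $U''$ are $\Oc((1+|x|)^{-2})$ uniformly in $\ell$, so $Q$ is bounded.
Moreover, $\kappa=0$ and $|\zeta|\ge\pi/2\alpha$.
Every constant above is therefore independent of $\ell$.

\end{document}
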